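\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\dis}{\mathrm d}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathsf G}
\newcommand{\F}{\mathcal F}
\newcommand{\Id}{\mathbb I}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\mms}{\mathsf{mms}}
\newcommand{\pGH}{\mathsf{pGH}}
\newcommand{\Tan}{\mathsf{Tan}}
\newcommand{\ca}{\textup{($\mathsf a$)}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Quasisymmetric actions and tangent cones]{Quasisymmetric actions on spaces with topologically Euclidean tangent cones}
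\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sosa gave a necessary and sufficient condition for the isometry group of a metric measure space with almost everywhere Euclidean tangent cones to be a Lie group. We extend it to all locally compact groups of quasisymmetric homeomorphisms, and we replace the hypothesis on tangent cones by a topological one. For a doubling measure it suffices that, at almost every point, all tangent cones be contractible manifolds. In particular we prove that every locally compact group acting effectively by quasisymmetric maps on an $\RCD(K,N)$-space is Lie. Examples show that neither ``contractible'' nor ``manifold'' can be omitted, and that no modulus of continuity weaker than Lipschitz can replace quasisymmetry.
\end{abstract}
\maketitle

\section{Introduction}

We characterize the Lie groups among the locally compact groups that act quasisymmetrically on a metric measure space, under a topological assumption on its tangent cones. We then show that on $\RCD$-spaces all such groups are Lie.

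Isometry groups are known to be Lie for Riemannian manifolds \cite{MS}, Alexandrov spaces \cite{FY}, Ricci limits \cite{CC,CN} and $\RCD^*(K,N)$-spaces \cite{So,GS}. The closest result to ours is the criterion of Sosa \cite[Theorem 1.1]{So}. It concerns locally compact spaces with almost everywhere Euclidean tangent cones of bounded dimension, in which closed balls are the closures of open balls. For these, the isometry group is Lie exactly when, in some ball, every non-trivial isometry moves a definite proportion of the measure.

For non-isometric actions on manifolds the corresponding question is the Hilbert--Smith conjecture. It was proved for Lipschitz actions by Repov\v s and \v S\v cepin \cite{RS}, for quasiconformal actions by Martin \cite{Ma}, in dimension three by Pardon \cite{Pa}, and in general in a recent preprint of OpenAI \cite{OA}. Mj \cite{Mj} treated quasisymmetric actions on certain homology manifolds. These results do not apply to the spaces considered here, since even a Ricci limit can fail to be a manifold near each of its points \cite{HNW,Zh}.

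To state the results, let $(X,\dis,\m)$ be a metric measure space, or $\mms$: the metric is complete and separable, and $\m$ is a Borel measure with full support that is finite on bounded sets. A homeomorphism $g$ is \emph{quasisymmetric} on $C\subset X$ if there is a non-decreasing $\eta:[0,\infty)\to[0,\infty)$ with $\eta(0+)=0$ such that
\begin{equation}\label{eq:qs}
\dis(u,v)\le t\,\dis(u,w)\ \Longrightarrow\ \dis(gu,gv)\le\eta(t)\,\dis(gu,gw)\qquad(u,v,w\in C).
\end{equation}
A topological group \emph{acts quasisymmetrically} if the action is jointly continuous and effective and every element is quasisymmetric on every compact set. The function $\eta$ may depend on the element and on the set. Continuous effective actions by locally Lipschitz homeomorphisms are a special case.

Manifolds are topological, of positive dimension and without boundary. A \emph{model family} is a set $\F$ of pointed proper metric spaces that is compact for pointed Gromov--Hausdorff convergence, is closed under rescaling and change of base point, and consists of contractible manifolds. We call $x\in X$ \emph{tame} if, for some model family $\F$ depending on $x$, every sequence of blow-ups at $x$ subconverges to a member of $\F$.

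\begin{thm}[Quasisymmetric Lie groups]\label{th:main}
Let $(X,\dis,\m)$ be a locally compact $\mms$ in which $\m$-a.e.\ point is tame. This holds in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item at $\m$-a.e.\ point the blow-ups of $X$ converge to a Euclidean space;
\item $\m$ is locally doubling, and at $\m$-a.e.\ point every tangent cone is homeomorphic to a Euclidean space, or more generally to a contractible manifold.
\end{enumerate}
Let $\G$ be a locally compact group acting quasisymmetrically on $X$. Then $\G$ is a Lie group if and only if:

\ca\ There are a neighborhood $U$ of the identity $\Id$, a ball $B\subset X$ and $\xi<1$ such that
\[
\m(\Fix(g)\cap B)\le\xi\,\m(B)\qquad\text{for every }g\in U\setminus\{\Id\}.
\]
If $\G$ consists of isometries and has the compact-open topology, one may take $U=\G$.
\end{thm}

When $X$ is proper or connected, the groups of isometries and of measure-preserving isometries are locally compact; see \cite{DW,So}. For these two groups case (i) gives Sosa's criterion, without the assumptions on balls and on dimension. Case (ii) goes further also for isometries. A remark in \cite{So} allows non-Euclidean tangent cones, provided that they are unique and that their non-trivial groups of isometries satisfy a uniform lower bound on displacement. We need no uniqueness, and we deduce the bound from the topology. By Le Donne's theorem \cite{LD}, case (ii) includes all geodesic spaces with a doubling measure and almost everywhere unique tangents.

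The general case of Theorem \ref{th:main} uses the theorem of \cite{OA} once, on a tangent cone. If the tangent cones are quasisymmetric to Euclidean spaces, Martin's theorem suffices. Thus case (i) and the next two corollaries are independent of \cite{OA}.

\begin{cor}[Actions on $\RCD$-spaces]\label{co:rcd}
Let $K\in\RR$ and $N\in[1,\infty)$. Every locally compact group $\G$ acting quasisymmetrically on an $\RCD(K,N)$-space is a Lie group. Moreover, the fixed point set of every non-trivial compact subgroup of $\G$ has measure zero.
\end{cor}

\begin{cor}\label{co:iso}
The isometry group of a metric space that is quasisymmetrically homeomorphic to an $\RCD(K,N)$-space, $N<\infty$, is a Lie group.
\end{cor}

This applies, for instance, to limits of complete $n$-manifolds for which the Kato constant of the negative part of the Ricci curvature, at a fixed time, is at most some $\gamma<1/(n-2)$. Such limits are bi-Lipschitz to $\RCD$-spaces by Carron, Mondello and Tewodrose \cite{CMT}.

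The following examples delimit the hypotheses of Theorem \ref{th:main}.

\begin{prop}\label{pr:sharp}
The non-Lie group $\{\pm1\}^\N$ has continuous, effective, measure-preserving actions satisfying \ca\ on compact metric measure spaces of each of the following kinds.
\begin{enumerate}[\upshape(1)]
\item The space is geodesic, the action is isometric, and all tangent cones are connected surfaces.
\item The space is geodesic, the action is isometric, and all tangent cones are contractible.
\item Almost every tangent cone is $\RR$, and $\dis(gx,gy)\le\omega(\dis(x,y))$ for all $g$ and all sufficiently close $x\neq y$. Here $\omega$ is any prescribed function with $\omega(t)/t\to\infty$ as $t\to0$.
\end{enumerate}
In \textup{(1)} and \textup{(2)} the tangent cones belong to a compact family of spaces of the stated type that is closed under rescaling and change of base point.
\end{prop}

We now outline the proof. As in \cite{FY,CC,So,GS}, we blow up small subgroups. Those papers end with a group of Euclidean isometries, whereas we obtain a compact group of homeomorphisms of a space about which we have only topological information. The main step is a Newman theorem that is uniform over a model family. Compactness and scale invariance first upgrade contractibility to a linear filling estimate. With this estimate we deform the identity to a map that is constant on orbits, and a degree count excludes small orbits. It follows that, near a tame point, a subgroup with small displacement on a ball has even smaller displacement on the doubled ball. Iterating this towards the center gives Theorem \ref{th:main}. Iterating it along geodesics, as in \cite{CC,CN}, gives Corollary \ref{co:rcd}.

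Section \ref{se:pre} collects the results that we quote. Section \ref{se:small} studies small subgroups, Section \ref{se:proof} proves the theorem and its corollaries, and Section \ref{se:ex} contains the examples.

\section{Preliminaries}\label{se:pre}

\subsection{Metric measure spaces}
Balls $B_r(x)$ are open. Pointed proper spaces $(Y_i,y_i)$ converge to $(Y,y)$ in the pointed Gromov--Hausdorff ($\pGH$) sense if they embed isometrically in one proper space so that $y_i\to y$ and $Y_i\to Y$ locally in the Hausdorff sense. This topology is separable and metrizable. We always realize convergence by such embeddings.

Let $X$ be locally compact and let $S\subset X$ be compact, with a compact neighborhood $C$. A sequence of \emph{blow-ups along $S$} is a sequence $(C,\dis/r_i,x_i)$ with $x_i\in S$ and $r_i\to0$. Its limits do not depend on $C$. For $S=\{x\}$ they form the set $\Tan(X,x)$ of tangent cones. We say that $S$ is \emph{$\F$-tame} if every sequence of blow-ups along $S$ subconverges to a member of the model family $\F$.

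The measure is \emph{locally doubling} if for each $R$ there is $c_R$ with $\m(B_{2r}(x))\le c_R\,\m(B_r(x))$ for all $x$ and all $r\le R$. In that case $X$ is proper and blow-ups subconverge. Moreover, by Lebesgue's density theorem and doubling, $\m$-a.e.\ point $x$ of a closed set $E$ satisfies
\begin{equation}\label{eq:dense}
\sup_{z\in B_r(x)}\dis(z,E)=o(r)\qquad\text{as }r\to0.
\end{equation}
The next lemma is Le Donne's metric version \cite{LD} of a principle of Preiss. We recall the argument.

\begin{lemma}\label{lm:preiss}
If $\m$ is locally doubling, then for $\m$-a.e.\ $x$ the set $\Tan(X,x)$ is compact and closed under rescaling and change of base point.
\end{lemma}
\begin{proof}
Only the last property needs proof. For $l\in\N$ and $O$ in a countable base of the $\pGH$-topology, let $E_{O,l}$ be the closed set of those $x$ with $(X,\dis/r,x)\notin O$ for all $r<1/l$. Almost every $x$ satisfies \eqref{eq:dense} for all the sets $E_{O,l}$ that contain it. Take such an $x$, a limit $(Y,y)=\lim(X,\dis/r_i,x)$ and $y'\in Y$. If $(Y,y')\notin\Tan(X,x)$, then $x\in E_{O,l}$ for some $l$ and some $O\ni(Y,y')$. By \eqref{eq:dense} there are $x_i\in E_{O,l}$ with $(X,\dis/r_i,x_i)\to(Y,y')$, which is impossible.
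\end{proof}

\subsection{Lie groups}
Groups are Hausdorff, and a Lie group may have any number of components. Recall that a Lie group has a neighborhood of the identity containing no non-trivial subgroup.

\begin{thm}[Gleason, Yamabe; see \cite{Tao}]\label{th:GY}
Every locally compact group has an open subgroup $G'$ such that each neighborhood of the identity contains a compact normal subgroup $H$ of $G'$ for which $G'/H$ is Lie.
\end{thm}

\begin{thm}[Newman \cite{Ne}; see \cite{Dr}]\label{th:Ne}
The fixed point set of a non-trivial periodic homeomorphism of a connected manifold has empty interior.
\end{thm}

\begin{thm}[Hilbert--Smith conjecture, \cite{OA}]\label{th:HS}
A locally compact second countable group acting continuously and effectively on a connected second countable manifold is a Lie group.
\end{thm}

For quasisymmetric actions on $\RR^k$, Theorem \ref{th:HS} is due to Martin \cite{Ma} when $k\ge2$ and is classical when $k=1$.

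\subsection{Curvature-dimension conditions}
The conditions $\RCD(K,N)$ and $\RCD^*(K,N)$ are equivalent \cite{CM,Li}. Let $X$ be such a space, with more than one point. We may assume $K\le0$ and $1<N<\infty$. Then $X$ is geodesic and $\m$ is locally doubling. We use three further facts.
\begin{enumerate}[(R1)]
\item (Measure contraction, \cite{Ra}.) For each ball $A=B_R(x)$ there is a probability measure $\pi$ on the geodesics $\gamma:[0,1]\to X$ starting at $x$ such that $\gamma_1$ has law $\m|_A/\m(A)$ and, for $0<t<1$, the law of $\gamma_t$ is at most $c(t)\,\m/\m(A)$. Here $c(t)<\infty$, and $c(t)\to1$ as $t\to1$.
\item (Mondino--Naber \cite{MN}.) At $\m$-a.e.\ point the blow-ups converge to some $\RR^k$ with $1\le k\le N$.
\item (Deng \cite[Theorem 1.1]{De}.) For a non-constant geodesic $\gamma$ and a compact interval $I\subset(0,1)$ there are $c,\alpha,r_1>0$ such that
\[
\dis_{\pGH}\big((B_r(\gamma_s),\gamma_s),(B_r(\gamma_t),\gamma_t)\big)\le c\,r\,|s-t|^\alpha\qquad(s,t\in I,\ r<r_1).
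\]
\end{enumerate}

\section{Small subgroups at tame points}\label{se:small}

Fix a model family $\F$. Its members are connected, and they are unbounded because a closed manifold is not contractible. They are also uniformly doubling as metric spaces, by compactness and invariance. We first show that their contractibility is automatically quantitative. The extension over skeleta used below is standard; compare \cite{Pe}.

\begin{lemma}[Linear filling]\label{lm:fill}
For each $j\ge0$ there are $A_j,L_j\ge1$ such that the following hold for every $Y\in\F$.
\begin{enumerate}
\item[$(\mathrm E_j)$] Let $P$ be a locally finite simplicial complex of dimension at most $j$, and let $Q$ be a subcomplex containing all vertices. Every continuous $f:Q\to Y$ extends continuously to $P$ with $\diam f(\sigma)\le A_j\diam f(\sigma\cap Q)$ for all simplices $\sigma$.
\item[$(\mathrm F_j)$] Let $\Delta$ be a $(j+1)$-simplex. Every continuous $f:\partial\Delta\to Y$ extends continuously to $\Delta$ with $\diam f(\Delta)\le L_j\diam f(\partial\Delta)$.
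\end{enumerate}
\end{lemma}
\begin{proof}
Statement $(\mathrm E_0)$ is trivial. Statements $(\mathrm E_j)$ and $(\mathrm F_j)$ imply $(\mathrm E_{j+1})$ with $A_{j+1}=2L_jA_j$: extend first over the $j$-skeleton and then over each remaining simplex. So it is enough to deduce $(\mathrm F_j)$ from $(\mathrm E_j)$. Write $A=A_j$.

\smallskip
\emph{Claim. There is $R\ge1$ with the following property. For $Y\in\F$ and $f:\partial\Delta\to Y$ with image of diameter at most $1$, there are a subdivision $T$ of $\Delta$ and an extension of $f$ to the $j$-skeleton $T^{(j)}$ such that $\diam f(T^{(j)})\le R$ and $\diam f(\partial\sigma)\le1/2$ for every $(j+1)$-simplex $\sigma$ of $T$.}
\smallskip

Suppose that $f_i:\partial\Delta\to Y_i$ violates this for $R=i$. Choose $y_i$ in the image of $f_i$ and pass to a subsequence with $(Y_i,y_i)\to(Y,y)\in\F$. As $Y$ is proper and contractible, $\overline B_2(y)$ contracts inside some ball $\overline B_{R_0}(y)$ of $Y$. Put $\epsilon=1/(44A^2)$. For large $i$ we have $\dis(y_i,y)<\epsilon$, the image of $f_i$ lies within $\epsilon$ of $Y$, and $\overline B_{R_0}(y)$ lies within $\epsilon$ of $Y_i$.

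Subdivide $\partial\Delta$ so that $f_i$ oscillates by less than $\epsilon$ on each simplex. Move the images of the vertices into $Y$ by at most $\epsilon$, and apply $(\mathrm E_j)$. This gives $F:\partial\Delta\to Y$ with $\dis(F,f_i)\le(3A+2)\epsilon\le5A\epsilon$. The image lies in $\overline B_2(y)$, so $F$ extends to a map $\Delta\to\overline B_{R_0}(y)$.

Take a subdivision $T$ on whose simplices $F$ oscillates by less than $\epsilon$, and let $Q=\partial\Delta\cup T^{(0)}$. For each interior vertex $v$ choose $f_i(v)\in Y_i$ within $\epsilon$ of $F(v)$. Then $\dis(F,f_i)\le5A\epsilon$ on $Q$, so $\diam f_i(\sigma\cap Q)\le11A\epsilon$ for all simplices $\sigma$ of $T$. Extend $f_i$ to $T^{(j)}$ by $(\mathrm E_j)$. For each $(j+1)$-simplex we get $\diam f_i(\partial\sigma)\le22A^2\epsilon=1/2$, and the whole image has diameter at most $2R_0+2$. For large $i$ this is a contradiction, and the claim is proved.

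To prove $(\mathrm F_j)$ we may assume, after rescaling, that $\diam f(\partial\Delta)=1$. Let $T_0=\{\Delta\}$. Inductively, apply the claim to each $\sigma\in T_n$, in the space $(Y,2^n\dis)$, and let $T_{n+1}$ be the set of all resulting $(j+1)$-simplices. Each $T_n$ is a finite cover of $\Delta$ by simplices with disjoint interiors. For $\sigma\in T_n$ we have $\diam f(\partial\sigma)\le2^{-n}$, and all values assigned later in $\sigma$ lie within $\sum_{l\ge n}2^{-l}R=2^{1-n}R$ of each point of $f(\partial\sigma)$.

A point that is never assigned a value lies in a unique nested sequence $\sigma_n\in T_n$. There we define $f$ as the limit of the sets $f(\partial\sigma_n)$, using completeness. Now $\diam f(\sigma)\le2^{2-n}R$ for all $\sigma\in T_n$. The simplices of $T_n$ containing a given point form a neighborhood of it, so $f$ is continuous. We may take $L_j=4R$.
\end{proof}

For a group $\Lambda$ acting on a metric space put
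\[
D_\Lambda(r,x):=\sup\{\dis(z,gz):g\in\Lambda,\ z\in B_r(x)\}.
\]
The degree count that ends the next proof goes back to Newman and Dress \cite{Ne,Dr}.

\begin{prop}[Uniform Newman theorem]\label{pr:newman}
There is $\theta=\theta(\F)\in(0,1/40]$ such that $D_\Gamma(1,y)>\theta$ whenever a non-trivial compact Lie group $\Gamma$ acts continuously and effectively on $Y$, with $(Y,y)\in\F$.
\end{prop}
\begin{proof}
By uniform doubling there is $M$ such that, in any member of $\F$, an $r$-separated set of diameter at most $12r$ has at most $M$ points. Put $A=A_{2M}$ and $\theta=1/(40A)$. Suppose that $D_\Gamma(1,y)\le\theta$. Passing to a subgroup, we may assume that $\Gamma$ has prime order $p$. The open set $W=\Gamma B_{1/2}(y)$ is invariant and $\overline W\subset B_1(y)$.

\emph{Step 1: an invariant map of degree one.} For $n\ge0$ let $\theta_n=2^{-n}\theta$, and let $V_n$ be a maximal $\theta_n$-separated subset of $\overline W$. Let $P$ be the complex with vertex set $\bigsqcup_nV_n$ whose simplices are the subsets of $V_n\sqcup V_{n+1}$ of diameter at most $6\theta_n$, for all $n$. It is locally finite and $\dim P\le2M$. By Lemma \ref{lm:fill}, the inclusions $V_n\subset Y$ extend to a map $\iota:P\to Y$ which sends each such simplex to a set of diameter at most $6A\theta_n$.

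For $v\in V_n$ and $z\in\overline W$ let $\phi_v(z)=\max\{0,2\theta_n-\dis(z,v)\}$. When $n=0$, replace $\phi_v$ by $\sum_{g\in\Gamma}\phi_v\circ g$. For all $n$ we have $\sum_{v\in V_n}\phi_v>0$, and $\phi_v(z)>0$ implies $\dis(z,v)<3\theta_n$. After normalization, the functions $(\phi_v)_{v\in V_n}$ are the barycentric coordinates of a map $\psi_n:\overline W\to P$. The points $\psi_n(z)$ and $\psi_{n+1}(z)$ lie in a common simplex whose vertices are within $3\theta_n$ of $z$. Hence we can define
\[
f_{n+s}(z):=\iota\big((1-s)\psi_n(z)+s\psi_{n+1}(z)\big),\qquad0\le s\le1,
\]
and $\dis(f_{n+s}(z),z)\le(6A+3)\theta_n<2^{-n}/4$. Together with $f_\infty(z)=z$ this is a homotopy, during which the image of $\partial W$ avoids $B_{1/4}(y)$. The manifold $Y$ is orientable, and we conclude that $\deg(f_0,W,y)=1$. By construction $f_0\circ g=f_0$ for $g\in\Gamma$.

\emph{Step 2: the degree is divisible by $p$.} Let $k=\dim Y$. Identify a neighborhood of $y$ contained in $B_{1/4}(y)$ with $\RR^k$, so that $y=0$. Let $\Omega$ be the preimage under $f_0$ of the open Euclidean unit ball. It is invariant and open, $\overline\Omega\subset W$, and $|f_0|=1$ on $\partial\Omega$.

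The compact set $E=\Fix(\Gamma)\cap\overline\Omega$ has empty interior by Theorem \ref{th:Ne}. So $\dim E<k$, and every map $E\to\RR^k$ is a uniform limit of maps that omit $0$ \cite[Theorems IV 3 and VI 1]{HW}. Choose a continuous $u:E\to\RR^k$ with $|u|\le1/2$ and $f_0+u\ne0$ on $E$. Extend $u$ to $\overline\Omega$ with the same bound and average it over $\Gamma$, which does not change it on $E$. Then $f=f_0+u$ is invariant, $\deg(f,\Omega,0)=1$, and $Z=f^{-1}(0)$ is a compact subset of $\Omega'=\Omega\setminus E$.

The action on $\Omega'$ is free, so $f|_{\Omega'}$ factors through the $p$-sheeted covering $\Omega'\to\Omega'/\Gamma$. The group preserves the orientation with coefficients in $\ZZ/p$: this is automatic for $p=2$, and an element of odd order preserves the integral orientation. Therefore the covering sends the fundamental class in $H_k(\Omega',\Omega'\setminus Z;\ZZ/p)$ to $p$ times a fundamental class, that is, to zero. So $\deg(f,\Omega,0)\equiv0\pmod p$, a contradiction.
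\end{proof}

To pass to blow-ups we need a single distortion function for a whole compact group.

\begin{lemma}\label{lm:baire}
Let a compact group $H$ act continuously on a compact metric space $C$ by quasisymmetric homeomorphisms. Then \eqref{eq:qs} holds with the same $\eta$ for all $g\in H$.
\end{lemma}
\begin{proof}
Let $\eta_g(t)$ be the supremum of $\dis(gu,gv)/\dis(gu,gw)$ over all triples with $u\ne w$ and $\dis(u,v)\le t\,\dis(u,w)$. Put $\eta=\sup_g\eta_g$.

Given $\epsilon>0$, the closed sets $E_n=\{g:\eta_g(1/n)\le\epsilon\}$ cover $H$. By Baire's theorem some $E_n$ has an interior point, so $H=E_nh_1\cup\dots\cup E_nh_l$ for suitable $h_i$. If $t$ is so small that $\eta_{h_i}(t)\le1/n$ for all $i$, then $\eta(t)\le\epsilon$. Thus $\eta(0+)=0$.

It remains to see that $\eta(T)<\infty$ for each $T>0$. Choose $t>0$ with $\eta(t)<1/T$. If $u\ne w$ and $\dis(gu,gw)\le t\,\dis(gu,gv)$, then applying $g^{-1}$ gives $T\dis(u,w)<\dis(u,v)$. Hence $\eta(T)\le1/t$.
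\end{proof}

\begin{prop}\label{pr:fix}
Let a compact group $H$ act quasisymmetrically on a locally compact metric space $X$. Let $S\subset X$ be compact, connected and $\F$-tame, and let $\theta=\theta(\F)$. There is $r_0>0$ with the following property. If a subgroup $\Lambda\le H$ satisfies $D_\Lambda(r,x)\le\theta r$ for some $x\in S$ and some $0<r\le r_0$, then $S\subset\Fix(\Lambda)$.
\end{prop}
\begin{proof}
We find $r_0$ such that, for all $\Lambda\le H$, $x\in S$ and $r\le r_0$,
\begin{equation}\label{eq:improve}
D_\Lambda(r,x)\le\theta r\quad\Longrightarrow\quad D_\Lambda(2r,x)\le\theta r/2.
\end{equation}
This suffices. Indeed, by \eqref{eq:improve} the inequality on the left passes from $x$ to every $x'\in S\cap B_r(x)$, and so, by connectedness, to all of $S$. It also passes from $r$ to $r/2$. Thus $D_\Lambda(2^{-n}r,x')\le2^{-n}\theta r$ for all $x'\in S$ and all $n$, and $\Lambda$ fixes $x'$.

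Suppose that there is no such $r_0$. Then there are $r_i\to0$, $x_i\in S$ and $\Lambda_i\le H$ with $D_{\Lambda_i}(r_i,x_i)\le\theta r_i$, together with $h_i\in\Lambda_i$ and $a_i\in B_{2r_i}(x_i)$ such that $\dis(a_i,h_ia_i)>\theta r_i/2$. Let $C$ be a compact $H$-invariant neighborhood of $S$, and take $\eta$ from Lemma \ref{lm:baire}. Write $\dis_i=\dis/r_i$. We may assume that $(C,\dis_i,x_i)\to(Y,y)\in\F$.

Since $Y$ is connected and unbounded, for large $i$ there is $z_i\in C$ with $2/5\le\dis_i(x_i,z_i)\le3/5$. Let $g\in\Lambda_i$. Then $\dis_i(gx_i,gz_i)\le3/5+2\theta\le1$. Let $R\ge1$ and let $u,v$ lie within $\dis_i$-distance $R$ of $x_i$. By \eqref{eq:qs},
\[
\dis_i(x_i,gu)\le R':=1+\eta(3R).
\]
One of the points $w\in\{x_i,z_i\}$ has $\dis_i(u,w)\ge1/5$, and therefore
\[
\dis_i(gu,gv)\le\eta\big(5\dis_i(u,v)\big)\,\dis_i(gu,gw)\le2R'\,\eta\big(5\dis_i(u,v)\big).
\]

Fix a non-principal ultrafilter $\mathcal U$. By these two estimates, each sequence $g_i\in\Lambda_i$ defines a map $\lim_{\mathcal U}u_i\mapsto\lim_{\mathcal U}g_iu_i$ of $Y$. These maps form an equicontinuous group of homeomorphisms with bounded orbits. By the Arzel\`a--Ascoli theorem its closure $\Gamma$ in the compact-open topology is a compact metrizable group, acting continuously and effectively on $Y$. It is a Lie group by Theorem \ref{th:HS}. Since $D_\Gamma(1,y)\le\theta$, Proposition \ref{pr:newman} shows that $\Gamma$ is trivial. But the element defined by $(h_i)$ moves $\lim_{\mathcal U}a_i$ by at least $\theta/2$.
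\end{proof}

\begin{rmk}
This is the only use of Theorem \ref{th:HS}. The elements of $\Gamma$ satisfy \eqref{eq:qs} on $Y$ with $\eta(2t)$ in place of $\eta(t)$. So if $Y$ is quasisymmetric to $\RR^k$, we need only the case proved in \cite{Ma}.
\end{rmk}

\begin{prop}\label{pr:small}
Let a locally compact group $\G$ act quasisymmetrically on a separable, locally compact metric space $X$. If $\G$ is not Lie, then every neighborhood $U$ of $\Id$ contains non-trivial compact subgroups $H_1,H_2,\dots$ such that each tame point is fixed by all but finitely many $H_l$.
\end{prop}
\begin{proof}
Take $G'$ and one compact subgroup $H$ as in Theorem \ref{th:GY}. Since $G'/H$ is Lie, there is a neighborhood $U_0$ of $\Id$ such that every subgroup contained in $U_0$ lies in $H$. Let $C_1\subset C_2\subset\cdots$ be compact sets whose interiors cover $X$. The sets
\[
U_l:=\{g\in\G:\dis(z,gz)<1/l\text{ for all }z\in C_l\}
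\]
are neighborhoods of $\Id$. Theorem \ref{th:GY} gives compact subgroups $H_l\subset U\cap U_0\cap U_l$ with $G'/H_l$ Lie. They lie in $H$, and they are non-trivial because $\G$ is not Lie.

Let $x$ be tame, and apply Proposition \ref{pr:fix} to $H$ and $S=\{x\}$. Choose $r\le r_0$ such that $B_r(x)$ is relatively compact. For large $l$ we have $D_{H_l}(r,x)\le1/l\le\theta r$, so $H_l$ fixes $x$.
\end{proof}

\section{Proof of Theorem \ref{th:main} and its corollaries}\label{se:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Almost every point is tame in case (i) because $\{\RR^k\}$ is a model family, and in case (ii) by Lemma \ref{lm:preiss}.

Suppose that $\G$ is not Lie. Given $U$ and $B$, take the groups $H_l\subset U$ of Proposition \ref{pr:small}. By dominated convergence, $\m(\Fix(H_l)\cap B)\to\m(B)$. So \ca\ fails.

Conversely, let $\G$ be Lie, and let $U$ be a compact symmetric neighborhood of $\Id$ containing no non-trivial subgroup. Suppose that \ca\ fails for this $U$, and fix $x_0\in X$. Then there are $g_l\in U\setminus\{\Id\}$ with $\m(B_l(x_0)\setminus\Fix(g_l))\le1/l$. Since $\m$ has full support,
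\begin{equation}\label{eq:fixdense}
\dis(z,\Fix(g_l))\to0\qquad\text{for every }z\in X.
\end{equation}
Let $h_l$ be the first positive power of $g_l$ outside $U$. Then $h_l\in U^2\setminus U$, so a subsequence converges to some $h\ne\Id$. As $\Fix(g_l)\subset\Fix(h_l)$, joint continuity and \eqref{eq:fixdense} show that $h$ fixes every point. This contradicts effectiveness.

Finally, let $\G$ be a group of isometries with the compact-open topology, and suppose that \ca\ fails for $U=\G$. We again obtain $g_l\ne\Id$ satisfying \eqref{eq:fixdense}, and the convergence there is uniform on compact sets. Every power of $g_l$ moves $z$ by at most $2\dis(z,\Fix(g_l))$. So each neighborhood of $\Id$ contains $\langle g_l\rangle$ for large $l$, and $\G$ is not Lie.
\end{proof}

For $\RCD$-spaces we need many connected tame sets. The following lemma is a form of the almost everywhere convexity of the regular set \cite{CN,De}.

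\begin{lemma}\label{lm:geo}
Let $X$ be an $\RCD(K,N)$-space with more than one point, and let $\mathcal E=\{\RR^k:1\le k\le N\}$. For $\m$-a.e.\ $x$, $\m$-a.e.\ point $y$ is joined to $x$ by a geodesic with $\mathcal E$-tame image.
\end{lemma}
\begin{proof}
Let $E$ be the $\sigma$-compact set of pairs $(x,y)$ for which some $z\ne y$ satisfies $\dis(x,z)=\dis(x,y)+\dis(y,z)$. Fix $x$, and let $A$ and $\pi$ be as in (R1). For $t<1$ the law of $\gamma_t$ is concentrated on $\{y\in A:(x,y)\in E\}$. This set therefore has measure at least $\m(A)/c(t)$, and letting $t\to1$ shows that it has full measure in $A$. By Fubini's theorem, both $(x,y)$ and $(y,x)$ lie in $E$ for almost every pair.

By (R1), (R2) and Fubini's theorem, for each $x$ and $\m$-a.e.\ $y$ there is a geodesic $\gamma$ from $x$ to $y$ such that the blow-ups at $\gamma_t$ converge to a member of $\mathcal E$ for a.e.\ $t$. We may assume that $x\neq y$ and that $(x,y),(y,x)\in E$. Then $\gamma$ can be prolonged as a minimizing geodesic beyond $y$ and, separately, beyond $x$. Applying (R3) to both prolongations, we see that the functions
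\[
\epsilon_r(t):=\min_{1\le k\le N}\ r^{-1}\dis_{\pGH}\big((B_r(\gamma_t),\gamma_t),(B^{\RR^k}_r(0),0)\big)
\]
are equicontinuous on $[0,1]$ for small $r$. As $r\to0$ they tend to zero on a dense set, hence uniformly. So the image of $\gamma$ is $\mathcal E$-tame.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:rcd}]
We may assume that $X$ has more than one point. Let $H\le\G$ be compact with $\m(\Fix(H))>0$. Choose $x\in\Fix(H)$ that satisfies the conclusion of Lemma \ref{lm:geo} and satisfies \eqref{eq:dense} for $E=\Fix(H)$. Take $\eta$ from Lemma \ref{lm:baire} for a compact $H$-invariant neighborhood of $x$.

Let $0<\epsilon<1/2$, let $r$ be sufficiently small and let $z\in B_r(x)$. By \eqref{eq:dense} there is a fixed point $u$ within $\epsilon r$ of $z$. There is also a fixed point $w$ within $\epsilon r$ of a point at distance $3r$ from $x$. Then $r\le\dis(u,w)\le5r$, so for $g\in H$
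\[
\dis(z,gz)\le\dis(z,u)+\dis(gu,gz)\le\epsilon r+\eta(\epsilon)\,\dis(gu,gw)\le(\epsilon+5\eta(\epsilon))\,r.
\]
Hence $D_H(r,x)=o(r)$. By Proposition \ref{pr:fix}, $H$ fixes every $\mathcal E$-tame geodesic starting at $x$. So $H$ fixes almost every point, and is trivial. This proves the second assertion.

If $\G$ were not Lie, then (R2) and Proposition \ref{pr:small} would give a non-trivial compact subgroup fixing a set of positive measure, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:iso}]
The space is connected and locally compact, so its isometry group is locally compact \cite{DW}. Conjugation by the given homeomorphism yields a quasisymmetric action on the $\RCD$-space, and Corollary \ref{co:rcd} applies.
\end{proof}

\begin{rmk}
The measures of $\mathsf{CD}(K,N)$- and $\mathsf{MCP}(K,N)$-spaces are locally doubling. So Theorem \ref{th:main} applies to these spaces, branching or not, whenever their tangent cones at almost every point are contractible manifolds. We do not determine when this is the case.
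\end{rmk}

\section{Non-Lie groups satisfying condition \ca}\label{se:ex}

The three examples below prove Proposition \ref{pr:sharp}. Throughout, $\G=\{\pm1\}^\N$. The first is an inverse limit in the spirit of Laakso \cite{La} and Kleiner--Schioppa \cite{KS}.

\begin{example}[Surfaces as tangent cones]
Let $X_0=\RR^2/(2\ZZ)^2$, $n_j=2^{j^2}$ and
\[
\phi_j(z)=\cos(\pi n_jz_1)+\mathrm i\cos(\pi n_jz_2),\qquad j\ge1.
\]
The zeros of $\phi_j$ are non-degenerate and form the set $Z_j=n_j^{-1}(\frac12+\ZZ)^2$. These sets are pairwise disjoint, and $Z_1\cup\dots\cup Z_j$ is $1/(2n_j)$-separated. Put
\[
X:=\{(z,w_1,w_2,\dots)\in X_0\times\mathbb C^\N:\ w_j^2=\phi_j(z)\text{ for all }j\},
\]
and let $X_j$ be the projection of $X$ to the coordinates $z,w_1,\dots,w_j$. Then $X_j\to X_{j-1}$ is a double branched cover of closed connected surfaces. The flat metric of $X_0$ lifts to a length metric $\dis_j$ on $X_j$ with cone points of angle $4\pi$.

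Every point of $X_j$ is within $1/n_j$ of a point with $w_j=0$. Lifting paths, and regarding the $\dis_j$ as pseudometrics on $X$, we get
\[
\dis_{j-1}\le\dis_j\le\dis_{j-1}+2/n_j.
\]
So $\dis=\lim\dis_j$ is a compact geodesic metric, and $0\le\dis-\dis_j\le4/n_{j+1}$. Define $\m$ by choosing $z$ uniformly and then the square roots $w_j$ independently and uniformly. The group $\G$ changes the signs of the $w_j$, preserving $\dis$ and $\m$. The fixed point set of a non-trivial element lies over some finite set $Z_j$. It is therefore null, and \ca\ holds.

Let $x_i\in X$ and $r_i\to0$. Since $n_{j+1}/n_j\to\infty$, along a subsequence we can choose $l=l(i)$ such that $n_lr_i$ is bounded and $n_{l+1}r_i\to\infty$. Then $\dis-\dis_l=o(r_i)$. In $(X_l,\dis_l/r_i)$ the branch values are uniformly separated, so all balls of some fixed radius are isometric to balls in the plane or in the cone of angle $4\pi$. Hence $(X,\dis/r_i,x_i)$ subconverges to a connected flat surface with isolated cone points. The set of all such limits is compact and closed under rescaling and change of base point.
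\end{example}

\begin{example}[Contractible tangent cones]
Let $X$ be the completion of the rooted binary tree whose $2^j$ edges of generation $j\ge1$ have length $4^{-j}$. It is compact, geodesic and metrically doubling. The limits of blow-ups along $X$ form a compact invariant family of $\RR$-trees, which are contractible. Let $\m$ be the sum of the length measure, which has mass one, and the uniform probability measure on the ends.

The vertices are the finite words in $\pm1$, and $\G$ acts on them by coordinatewise multiplication. This defines an isometric, measure-preserving action that is free on the ends. So $\m(\Fix(g))\le\m(X)/2$ for $g\ne\Id$, and \ca\ holds. Note that the tangent cone is $\RR$ on an open dense set of positive measure.
\end{example}

\begin{example}[Almost Lipschitz actions]
Let $\omega(t)/t\to\infty$ as $t\to0$. Start with $[0,1]$. At step $j\ge1$, divide each remaining interval into $2n_j$ equal cells, of length $s_j$, and keep from each cell the concentric closed interval of length $(1-4^{-j})s_j$. Choose $n_j$ so large that
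\[
\omega(t)\ge(1+4^{j+1})\,t\qquad\text{for }0<t\le s_j.
\]
The resulting Cantor set $X\subset\RR$ has positive Lebesgue measure, and we let $\m$ be the restriction of that measure. At each density point the blow-ups converge to $\RR$.

A point of $X$ is determined by its address $(a_j)$, with $a_j\in\{1,\dots,2n_j\}$. Let the $j$th factor of $\G$ exchange the values $2i-1$ and $2i$ of $a_j$, for all $i$. This action is continuous, free and measure-preserving, so \ca\ holds.

Suppose that the addresses of $x$ and $y$ first differ in position $j$, and put $t=|x-y|\ge4^{-j}s_j$. The points $gx$ and $gy$ lie in a common interval of step $j-1$. Their positions within it differ from the corresponding positions of $x$ and $y$ by at most $2s_j$ each. Hence $|gx-gy|\le t+4s_j$. This is at most $5t$ if $t\ge s_j$, and at most $(1+4^{j+1})t\le\omega(t)$ otherwise. Since $5t\le\omega(t)$ for small $t$, the action has the required modulus of continuity.
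\end{example}

\end{document}
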